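\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\hcirc}{\mathring{h}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\AVR}{\operatorname{AVR}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\title{Soap bubbles and Ricci-pinched three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a complete, connected Riemannian three-manifold with Euclidean volume growth such that $\Ric\geq\varepsilon\,R\,g\geq0$, where $\varepsilon>0$. We give a short variational proof of the known fact that $(M,g)$ is Euclidean space. We minimize perimeter minus a power of a weighted volume. If $(M,g)$ were not flat, a single second variation would place the Euler characteristic of the boundary of the minimizer strictly between $0$ and $2$.
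\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian three-manifold with Ricci curvature $\Ric$ and scalar curvature $R$. Throughout, $(M,g)$ is complete, connected, and noncompact. We say that it is Ricci-pinched if, for some constant $\varepsilon>0$,
\begin{align}\label{pinching}
\Ric\geq\varepsilon\,R\,g\geq0.
\end{align}
The next theorem settles a conjecture of R.~Hamilton. It is the outcome of work of J.~Lott \cite{Lott}, of A.~Deruelle, F.~Schulze, and M.~Simon \cite{DSS}, and of M.-C.~Lee and P.~Topping \cite{LT}, all based on Ricci flow.

\begin{thm}[{\cite[Theorem 1.2]{LT}}]\label{hamilton}
Every complete, connected, noncompact, Ricci-pinched three-manifold is flat.
\end{thm}

\begin{rema}
The case of bounded, nonnegative sectional curvature goes back to B.-L.~Chen and X.-P.~Zhu \cite{CZ}.
\end{rema}

The proof of Theorem \ref{hamilton} splits into two parts according to the asymptotic volume ratio
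$$
\AVR=\frac{3}{4\,\pi}\,\lim_{r\to\infty}\frac{|B_r(p)|}{r^3},
$$
where $p\in M$ is any point. The Bishop--Gromov theorem gives $0\leq\AVR\leq1$, with $\AVR=1$ only for flat $\mathbb{R}^3$. The case $\AVR=0$ is covered by \cite{Lott,LT}. This note concerns the remaining case, which is the main theorem of G.~Huisken and T.~Koerber \cite{HK}.

\begin{thm}[{\cite[Theorem 4]{HK}}]\label{main}
A complete, connected, noncompact, Ricci-pinched three-manifold with $\AVR>0$ is isometric to flat $\mathbb{R}^3$.
\end{thm}

Several proofs of Theorem \ref{main} avoid Ricci flow. The one in \cite{HK} shows that, if $(M,g)$ is not flat, the Willmore energy tends to zero along a weak inverse mean curvature flow. It rests on the existence, regularity, and monotonicity theory of that flow, on the topological classification of three-manifolds with nonnegative Ricci curvature, and on the Willmore inequality of V.~Agostiniani, M.~Fogagnolo, and L.~Mazzieri \cite{AFM}. L.~Benatti, C.~Mantegazza, F.~Oronzio, and A.~Pluda \cite{BMOP} have replaced the flow by the level sets of a harmonic potential. Their proof is the simplest earlier one that we know. It uses two monotonicity formulas that hold across critical levels, a differential inequality that gives exponential decay, and a comparison of capacity and volume based on the Li--Yau estimate. L.~Benatti, A.~Le\'on Quir\'os, F.~Oronzio, and A.~Pluda \cite{BLOP} have given a version with $p$-harmonic potentials. Z.~Chen, G.~Xu, and S.~Zhang \cite[Corollary 1.10]{CXZ} have deduced the theorem from an asymptotic analysis of the level sets of the Green function.

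Each of these proofs follows a family of possibly singular surfaces to infinity. Our aim is to show that one smooth, closed surface is enough, so that no flow, potential, monotonicity formula, or decay estimate is needed. Besides textbook geometry and analysis, we use an isoperimetric inequality with an unspecified constant and the classical regularity theorem for sets that almost minimize perimeter. Neither fact involves pinching, and both are already among the inputs of \cite{HK}.

\begin{rema}
The argument works whenever large sets satisfy an isoperimetric inequality with exponent greater than $1/2$; see Theorem \ref{weaker}.
\end{rema}

The idea is as follows. If $0<\AVR<1$, the infimum of $|\partial\Omega|^3/|\Omega|^2$ lies strictly between $0$ and the Euclidean value $36\,\pi$. Suppose that it is attained, and let $\Sigma$ be the boundary of a minimizer. The first variation gives $0<\int_\Sigma H^2\dmu<16\,\pi$, where $H$ is the mean curvature. The second variation shows that $\Sigma$ is umbilic and that $\Ric$ vanishes in the normal direction. By \eqref{pinching}, the curvature of $(M,g)$ then vanishes along $\Sigma$. Hence $\int_\Sigma H^2\dmu=8\,\pi\,\chi(\Sigma)$, which is impossible because $\chi(\Sigma)$ is even. As we do not know that the infimum is attained, we minimize instead
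$$
|\partial\Omega|-\lambda\,\bigg(\int_\Omega f\bigg)^{\alpha}.
$$
Here, $\alpha$ is slightly less than $2/3$, which bounds the volume, and $f$ decays slowly to zero, which prevents escape to infinity. Both changes cause only small errors in the argument above.

The individual devices have precedents. The second variation of isoperimetric regions with unit speed was used by C.~Bavard and P.~Pansu \cite{BP} and, together with the Gauss--Bonnet theorem, by H.~Bray \cite{Bray}; see \cite{ABFP,AX} for noncompact and weighted versions. Bounding $|\nabla f|$ by a multiple of $f^2$ is borrowed from the $\mu$-bubbles of M.~Gromov \cite{Gromov}. The way in which \eqref{pinching} enters the Gauss equation is taken from \cite[Lemma 8]{HK}. What we add is the choice of the functional and the observation that its minimizer alone gives the contradiction.

\section{Proof of Theorem \ref{main}}

Throughout this section, $(M,g)$ satisfies the hypotheses of Theorem \ref{main} and $B_r=B_r(p)$ for a fixed $p\in M$. Let $\mathcal{C}$ be the class of measurable sets $\Omega\subset M$ with finite volume $|\Omega|$ and finite perimeter $P(\Omega)$. We refer to \cite{Maggi} for the basic properties of such sets.

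We quote two results. The first is due to T.~Coulhon and L.~Saloff-Coste; see \cite[Th\'eor\`eme 3]{CSC} and the remarks following it, or \cite{Brendle}. It only requires that $\Ric\geq0$ and $\AVR>0$, and it passes from smooth precompact sets to $\mathcal{C}$ by approximation.

\begin{prop}\label{isoperimetric}
There is $\gamma>0$ such that $P(\Omega)\geq\gamma\,|\Omega|^{2/3}$ for all $\Omega\in\mathcal{C}$.
\end{prop}

The second is local and holds in every Riemannian three-manifold. See \cite[Theorems 21.8 and 28.1]{Maggi} for the Euclidean case and \cite[Regularity Theorem 1.3]{HI}, with empty obstacle, for the Riemannian statement.

\begin{prop}\label{regularity}
Let $\Omega\in\mathcal{C}$ and $\lambda>0$ be such that
\begin{align}\label{almost}
P(\Omega)\leq P(F)+\lambda\,|\Omega\,\triangle\,F|\qquad\text{for all }F\in\mathcal{C}.
\end{align}
Then, up to a null set, $\Omega$ is an open set with $C^{1,\sigma}$ boundary for some $\sigma>0$.
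\end{prop}

If $\Sigma$ is the boundary of a smooth, precompact, open set, we write $\mathrm{d}\mu$ for its area measure, $\nu$ for its outward normal, $h$ for its second fundamental form, and $H$ and $\hcirc$ for the trace and the traceless part of $h$. We do not require $\Sigma$ to be connected or orientable. The next lemma is the only place where the constant $\varepsilon$ in \eqref{pinching} enters the geometry.

\begin{lem}\label{gap}
Let $\Omega\subset M$ be a precompact open set with smooth boundary $\Sigma$ and $\int_\Sigma H^2\dmu>0$. Suppose that, for some $\delta\in(0,1/2)$,
\begin{align}\label{small}
\int_\Sigma\big(\Ric(\nu,\nu)+|\hcirc|^2\big)\dmu\leq\delta\int_\Sigma H^2\dmu.
\end{align}
Then
$$
(1+2\,\delta/\varepsilon)\int_\Sigma H^2\dmu\geq16\,\pi.
$$
\end{lem}

\begin{proof}
The Gauss equation and the Gauss--Bonnet theorem give
$$
8\,\pi\,\chi(\Sigma)=\int_\Sigma H^2\dmu+2\int_\Sigma\big(R-2\,\Ric(\nu,\nu)-|\hcirc|^2\big)\dmu.
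$$
By \eqref{pinching}, we have $0\leq\Ric(\nu,\nu)\leq R\leq\varepsilon^{-1}\Ric(\nu,\nu)$. Thus \eqref{small} yields
$$
0<(1-2\,\delta)\int_\Sigma H^2\dmu\leq8\,\pi\,\chi(\Sigma)\leq(1+2\,\delta/\varepsilon)\int_\Sigma H^2\dmu.
$$
Since $\Sigma$ bounds the compact three-manifold $\bar\Omega$, the integer $\chi(\Sigma)=2\,\chi(\bar\Omega)$ is even. Being positive, it is at least $2$.
\end{proof}

For the next two lemmas, fix $\alpha\in(0,2/3)$, $\lambda>0$, and a bounded set $B\in\mathcal{C}$ such that
\begin{align}\label{competitor}
P(B)+\lambda<\lambda\,|B|^\alpha.
\end{align}
Smoothing half the distance to a large ball, we obtain a smooth proper function $\rho:M\to[0,\infty)$ with $|\nabla\rho|\leq1$ and $\rho=0$ on $B$. Given $\eta>0$, let $f=(1+\eta\,\rho)^{-1}$. Then
$$
0<f\leq1,\qquad f=1\text{ on }B,\qquad f\to0\text{ at infinity},\qquad|\nabla f|\leq\eta\,f^2.
$$
For $\Omega\in\mathcal{C}$, define
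$$
v(\Omega)=\int_\Omega f\qquad\text{and}\qquad E(\Omega)=P(\Omega)-\lambda\,v(\Omega)^\alpha.
$$

\begin{lem}\label{existence}
The functional $E$ attains its minimum on $\mathcal{C}$ at a precompact open set $\Omega$ with smooth boundary. There is a constant $V$ independent of $\eta$ such that
\begin{align}\label{bounds}
P(\Omega)\leq\lambda\,v(\Omega)^\alpha\qquad\text{and}\qquad1\leq v(\Omega)\leq|\Omega|\leq V.
\end{align}
The mean curvature of $\partial\Omega$ is
\begin{align}\label{first}
H=\kappa\,f,\qquad\text{where}\quad\kappa=\alpha\,\lambda\,v(\Omega)^{\alpha-1}.
\end{align}
\end{lem}

\begin{proof}
Every $\Omega\in\mathcal{C}$ with $E(\Omega)\leq-\lambda$ satisfies \eqref{bounds} with $V=(\lambda/\gamma)^{3/(2-3\alpha)}$. Indeed, by Proposition \ref{isoperimetric},
$$
\gamma\,|\Omega|^{2/3}+\lambda\leq P(\Omega)+\lambda\leq\lambda\,v(\Omega)^\alpha\leq\lambda\,|\Omega|^\alpha.
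$$
By \eqref{competitor}, $E(B)<-\lambda$. Hence there is a minimizing sequence $\{\Omega_i\}_{i=1}^\infty$ with bounded volumes and perimeters. A subsequence converges in $L^1_{loc}$ to some $\Omega\in\mathcal{C}$ with $P(\Omega)\leq\liminf_{i\to\infty}P(\Omega_i)$. As the volumes are bounded and $f\to0$ at infinity, $v(\Omega_i)\to v(\Omega)$. So $\Omega$ minimizes $E$ and satisfies \eqref{bounds}.

If $a\geq1$ and $0\leq b\leq a$, then $a^\alpha-b^\alpha\leq a^{\alpha-1}\,(a-b)\leq a-b$. Since $v(\Omega)\geq1$ and $f\leq1$, the inequality $E(\Omega)\leq E(F)$ therefore implies \eqref{almost}. By Proposition \ref{regularity}, we may take $\Omega$ to be open with $C^{1,\sigma}$ boundary. The first variation of $E$ shows that \eqref{first} holds weakly, and $\partial\Omega$ is smooth by elliptic regularity.

Boundedness follows from the usual truncation argument for isoperimetric regions. Let $m(r)=|\Omega\setminus B_r|$. By the coarea formula, for almost every $r$,
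$$
P(\Omega\cap B_r)+P(\Omega\setminus B_r)\leq P(\Omega)-2\,m'(r).
$$
Proposition \ref{isoperimetric} and \eqref{almost} with $F=\Omega\cap B_r$ now give
$$
\gamma\,m(r)^{2/3}\leq P(\Omega\setminus B_r)\leq\lambda\,m(r)-2\,m'(r).
$$
Note that $m(r)\to0$ as $r\to\infty$. If $m$ were positive everywhere, we would have $(m^{1/3})'\leq-\gamma/12$ for almost every large $r$, which is absurd. Hence $\Omega$ is bounded.
\end{proof}

\begin{lem}\label{bubble}
Let $\delta>1/\alpha-3/2$. If $\eta>0$ is sufficiently small, the boundary $\Sigma$ of the set $\Omega$ from Lemma \ref{existence} satisfies \eqref{small} and
$$
0<\int_\Sigma H^2\dmu\leq\frac49\,\lambda^3.
$$
\end{lem}

\begin{proof}
Write $v=v(\Omega)$. Since $M$ is connected and noncompact, $\Sigma$ is not empty. By \eqref{bounds} and \eqref{first}, and because $\alpha<2/3$,
$$
0<\int_\Sigma H^2\dmu\leq\kappa^2\,|\Sigma|\leq\alpha^2\,\lambda^3\,v^{3\alpha-2}\leq\frac49\,\lambda^3.
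$$
For small $|t|$, let $\Omega_t$ be the region obtained by moving $\Sigma$ a signed distance $t$ along its normal geodesics. Then
$$
\frac{d}{dt}E(\Omega_t)=\int_{\partial\Omega_t}\big(H-\alpha\,\lambda\,v(\Omega_t)^{\alpha-1}\,f\big)\dmu.
$$
The integrand vanishes at $t=0$, and $\partial_tH=-\Ric(\nu,\nu)-|h|^2$. As the second derivative of $E(\Omega_t)$ at $t=0$ is nonnegative, we obtain
\begin{align*}
\int_\Sigma\big(\Ric(\nu,\nu)+|h|^2\big)\dmu
&\leq(1-\alpha)\,\frac{\kappa}{v}\,\bigg(\int_\Sigma f\dmu\bigg)^2-\kappa\int_\Sigma g(\nabla f,\nu)\dmu\\
&\leq\bigg((1-\alpha)\,\frac{|\Sigma|}{\kappa\,v}+\frac{\eta}{\kappa}\bigg)\int_\Sigma H^2\dmu.
\end{align*}
The second line uses the Cauchy--Schwarz inequality, $|\nabla f|\leq\eta\,f^2$, and $H=\kappa\,f$. By \eqref{bounds}, we have $\kappa\,v=\alpha\,\lambda\,v^\alpha\geq\alpha\,|\Sigma|$ and $\kappa\geq\alpha\,\lambda\,V^{\alpha-1}$. Since $|h|^2=|\hcirc|^2+H^2/2$, it follows that
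$$
\int_\Sigma\big(\Ric(\nu,\nu)+|\hcirc|^2\big)\dmu\leq\bigg(\frac1\alpha-\frac32+\frac{\eta\,V^{1-\alpha}}{\alpha\,\lambda}\bigg)\int_\Sigma H^2\dmu.
$$
As $V$ does not depend on $\eta$, this gives \eqref{small} for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the rigidity case of the Bishop--Gromov theorem, it suffices to exclude that $\AVR<1$. In that case, we can choose first $\lambda>0$ and then $\delta\in(0,1/2)$ with
$$
36\,\pi\,\AVR<\lambda^3<(1+2\,\delta/\varepsilon)\,\lambda^3<36\,\pi.
$$
Since $r^{-3}\,|B_r|$ is nonincreasing, $P(B_r)\leq3\,|B_r|/r$ for almost every $r$. For these radii,
\begin{align}\label{balls}
\frac{P(B_r)^3}{|B_r|^2}\leq27\,\frac{|B_r|}{r^3}=36\,\pi\,\AVR+o(1)\qquad\text{as }r\to\infty.
\end{align}
As $|B_r|\to\infty$, some large ball $B$ satisfies $P(B)+\lambda<\lambda\,|B|^{2/3}$. Take $\alpha\in(0,2/3)$ so close to $2/3$ that \eqref{competitor} holds and $1/\alpha-3/2<\delta$. Lemma \ref{gap} applies to the surface $\Sigma$ from Lemma \ref{bubble}, and we arrive at the contradiction
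\[
16\,\pi\leq(1+2\,\delta/\varepsilon)\int_\Sigma H^2\dmu\leq\frac49\,(1+2\,\delta/\varepsilon)\,\lambda^3<16\,\pi.\qedhere
\]
\end{proof}

\appendix

\section{Smaller isoperimetric exponents}

Lemma \ref{gap} allows every $\delta<1/2$, which corresponds to $\alpha>1/2$ in Lemma \ref{bubble}. We use this to replace the hypothesis $\AVR>0$ by the assumption that, for some $\gamma>0$ and $\beta\in(1/2,2/3]$,
\begin{align}\label{weak iso}
P(\Omega)\geq\gamma\,\min\{|\Omega|^{2/3},|\Omega|^\beta\}
\end{align}
for all smooth precompact sets $\Omega$, and hence for all $\Omega\in\mathcal{C}$. This is the inequality through which superquadratic volume growth and noncollapsing enter the proof of \cite[Theorem 12]{HK}. Here we take it as the hypothesis.

\begin{thm}\label{weaker}
A complete, connected, noncompact, Ricci-pinched three-manifold that satisfies \eqref{weak iso} is isometric to flat $\mathbb{R}^3$.
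\end{thm}

\begin{proof}
In view of Theorem \ref{main}, we only have to exclude that $\AVR=0$. In that case, fix $\alpha\in(1/2,\beta)$, $\delta\in(1/\alpha-3/2,1/2)$, and $\lambda>0$ with $(1+2\,\delta/\varepsilon)\,\lambda^3<36\,\pi$. By \eqref{balls}, there is a ball $B$ with $4\,P(B)<\lambda\,|B|^{2/3}$. Scaling the metric preserves \eqref{pinching} and only changes $\gamma$ in \eqref{weak iso}, so we may assume that $|B|=8$. Then $P(B)+\lambda<2\,\lambda<\lambda\,|B|^\alpha$, which is \eqref{competitor}.

Proposition \ref{isoperimetric} was used only twice, both times in the proof of Lemma \ref{existence}. The first use bounds the volume of sets with $E(\Omega)\leq-\lambda$. Such sets have volume at least $1$, so \eqref{weak iso} gives \eqref{bounds} with $V=(\lambda/\gamma)^{1/(\beta-\alpha)}$. The second use concerns $\Omega\setminus B_r$ for large $r$. This set has volume less than $1$, so \eqref{weak iso} gives the same estimate as before. Thus Lemmas \ref{existence} and \ref{bubble} remain valid, and Lemma \ref{gap} again yields $16\,\pi\leq\frac49\,(1+2\,\delta/\varepsilon)\,\lambda^3<16\,\pi$.
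\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V.~Agostiniani, M.~Fogagnolo, and L.~Mazzieri, Sharp geometric inequalities for closed hypersurfaces in manifolds with nonnegative Ricci curvature, \textit{Invent. Math.} 222 (2020), 1033--1101.

\bibitem{ABFP} G.~Antonelli, E.~Bru\`e, M.~Fogagnolo, and M.~Pozzetta, On the existence of isoperimetric regions in manifolds with nonnegative Ricci curvature and Euclidean volume growth, arXiv:2107.07318.

\bibitem{AX} G.~Antonelli and K.~Xu, New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry, arXiv:2405.08918.

\bibitem{BP} C.~Bavard and P.~Pansu, Sur le volume minimal de $\mathbb{R}^2$, \textit{Ann. Sci. \'Ecole Norm. Sup.} (4) 19 (1986), 479--490.

\bibitem{BLOP} L.~Benatti, A.~Le\'on Quir\'os, F.~Oronzio, and A.~Pluda, Nonlinear potential theory and Ricci-pinched 3-manifolds, arXiv:2412.20281.

\bibitem{BMOP} L.~Benatti, C.~Mantegazza, F.~Oronzio, and A.~Pluda, A note on Ricci-pinched three-manifolds, arXiv:2409.05078.

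\bibitem{Bray} H.~Bray, The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature, Ph.D. thesis, Stanford University, 1997.

\bibitem{Brendle} S.~Brendle, Sobolev inequalities in manifolds with nonnegative curvature, \textit{Comm. Pure Appl. Math.} 76 (2023), 2192--2218.

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, Complete Riemannian manifolds with pointwise pinched curvature, \textit{Invent. Math.} 140 (2000), 423--452.

\bibitem{CXZ} Z.~Chen, G.~Xu, and S.~Zhang, Integrals and rigidity on manifolds with nonnegative Ricci curvature, arXiv:2602.10393.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \textit{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

\bibitem{DSS} A.~Deruelle, F.~Schulze, and M.~Simon, Initial stability estimates for Ricci flow and three dimensional Ricci-pinched manifolds, arXiv:2203.15313.

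\bibitem{Gromov} M.~Gromov, Four lectures on scalar curvature, arXiv:1908.10612.

\bibitem{HI} G.~Huisken and T.~Ilmanen, The inverse mean curvature flow and the Riemannian Penrose inequality, \textit{J. Differential Geom.} 59 (2001), 353--437.

\bibitem{HK} G.~Huisken and T.~Koerber, Inverse mean curvature flow and Ricci-pinched three-manifolds, arXiv:2305.04702.

\bibitem{LT} M.-C.~Lee and P.~Topping, Three-manifolds with non-negatively pinched Ricci curvature, arXiv:2204.00504.

\bibitem{Lott} J.~Lott, On 3-manifolds with pointwise pinched nonnegative Ricci curvature, \textit{Math. Ann.} 388 (2024), 2787--2806.

\bibitem{Maggi} F.~Maggi, \textit{Sets of finite perimeter and geometric variational problems}, Cambridge Studies in Advanced Mathematics, vol.~135, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
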